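\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\def\N{\mathbb{N}}
\let\eps\varepsilon
\let\emptyset\varnothing
\let\sm\setminus

\begin{document}

\title{The number of colour counts in complete infinite hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colour the $r$-element subsets of $\N$ with exactly $k$ colours, and record the number of colours seen by each infinite set. Let $\psi_r(k)$ be the least possible number of different values recorded. Narayanan (for graphs) and Kittipassorn and Narayanan (in general) showed that $\psi_r(k)=\Omega(k^{1/r})$, which is sharp for a sparse sequence of $k$. We determine the exponent for typical $k$ up to the constant in its second-order term: it is $1/r+\Theta(1/r^2)$. More precisely, we prove that $\psi_r(k)=O(k^{1/(r-10)})$ for all $k$ when $r>10$, and that $\psi_r(k)\ge k^{1/(r-c)}$ for almost all $k$, where $c>0$ is an absolute constant. The lower bound comes from a structure theorem for colourings with few colour counts.
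\end{abstract}

\maketitle

\section{Introduction}
By Ramsey's Theorem~\cite{Ramsey}, every finite colouring of the $r$-element subsets of $\N$ has an infinite set that sees just one colour. Erickson~\cite{Erickson} asked which other numbers of colours must be seen by infinite sets, and conjectured that for a colouring of pairs with exactly $k$ colours, only $1$, $2$ and $k$ are unavoidable. The work of Stacey and Weidl~\cite{SW} and of Ran\dj elovi\'c~\cite{Ran} confirms this with finitely many possible exceptions.

Although individual values can be avoided, Narayanan~\cite{Nar} discovered that many values must always occur, and he raised the question of how many. Kittipassorn and Narayanan~\cite{KN} took up the same question for hypergraphs. For a typical number of colours $k$, their bounds are of the form $k^{1/r}$ and $k^{1-o(1)}$. Here we show that, for large $r$, the truth is close to the lower bound, and we find out how close.

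\section{Our results}
We write $X^{(r)}$ and $X^{(\le r)}$ for the families of subsets of $X$ of size exactly $r$ and at most $r$, and we put $\binom{n}{\le r}=\sum_{i\le r}\binom ni$. For a surjective colouring $\Delta:\N^{(r)}\twoheadrightarrow[k]$, let
\[
\mathcal F_\Delta=\{|\Delta(X^{(r)})| : X\subset\N \text{ is infinite}\},
\]
and let $\psi_r(k)$ be the minimum of $|\mathcal F_\Delta|$ over all such $\Delta$.

It was shown in~\cite{Nar} for $r=2$, and in~\cite{KN} for all $r$, that
\begin{equation}\label{e:known}
\psi_r(k)\ge (r!\,k)^{1/r}-O(1).
\end{equation}
When $k=\binom nr+1$, this is matched by the small-rainbow colouring, which gives each edge inside $[n]$ its own colour and uses one further colour elsewhere. In the other direction, these papers show that $\psi_r(k)=o(k)$ for almost all $k$, and ask whether this holds for all $k$. For graphs, Gir\~ao~\cite{Girao} improved~\eqref{e:known} by a constant factor for all $k$ not of the form $\binom n2+1$ or $\binom n2+2$.

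Our first result improves the exponent in~\eqref{e:known} unless $k$ is close to a binomial coefficient.

\begin{theorem}\label{t:lower}
Let $c=10^{-6}$ and $r\ge2$. If $k$ is sufficiently large, then either $\psi_r(k)> k^{1/(r-c)}$, or $|k-\binom nr|\le n^{r-1-c/r}$ for some $n\in\N$.
\end{theorem}

The gaps between the numbers $\binom nr$ have order $n^{r-1}$, so the second alternative holds only on a set of density zero. It is important that $c$ does not depend on $r$, because our second result shows that Theorem~\ref{t:lower} is then best-possible up to the value of $c$.

\begin{theorem}\label{t:upper}
For each fixed $r\ge 11$, as $k\to\infty$ through all natural numbers,
\[
\psi_r(k)\le(1+o(1))\bigl((r-10)!\,k\bigr)^{1/(r-10)}.
\]
\end{theorem}

Thus, after raising the uniformity by ten, every $k$ does asymptotically as well as the most favourable $k$ did before. Together, the two theorems give the following.

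\begin{corollary}
For each $r\ge11$, and for all $k$ in a set of density one,
\[
\frac1{r-c}\le\frac{\log\psi_r(k)}{\log k}\le\frac1{r-10}+o(1).
\]
In particular, $\sigma_r=\limsup_{k\to\infty}\log\psi_r(k)/\log k$ satisfies $\sigma_r=1/r+\Theta(1/r^2)$.
\end{corollary}

We shall work with a finite form of the problem, as in~\cite{KN}. A \emph{pattern} is a colouring $\chi$ of $V^{(\le r)}$, where $V$ is finite. For $U\subset V$, let $\gamma(U)$ be the number of colours used on $U^{(\le r)}$. We call the numbers $\gamma(U)$ the \emph{values} of the pattern. Then $\psi_r(k)$ is the least number of values of a pattern with exactly $k$ colours. Indeed, if $V\subset\N$ and $\Delta(e)=\chi(e\cap V)$, then $\mathcal F_\Delta$ is the set of values of $\chi$. Conversely, given $\Delta$, take a finite set $V$ that sees every colour. Repeated use of Ramsey's Theorem gives an infinite set $I$, disjoint from $V$, such that the colour of an edge $e\subset V\cup I$ depends only on $e\cap V$. This defines a pattern whose values lie in $\mathcal F_\Delta$.

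In Section~\ref{s:lower}, we deduce Theorem~\ref{t:lower} from a structural result. Section~\ref{s:upper}, which can be read independently, contains the construction for Theorem~\ref{t:upper}. Section~\ref{s:conc} lists some questions that remain.

\section{Lower bounds}\label{s:lower}
Fix $r\ge2$, and set $c=10^{-6}$, $\eps=10^{-4}$ and $\alpha=c/r$. Throughout this section, we consider a pattern on $V$ with $N$ values, where $N$ is large. Implied constants may depend on $r$ and on any parameter declared to be fixed. We always write $u=|U|$, and we call $U\subset V$ \emph{large} if $u^{1+\eps}\ge N$. The quantity
\[
R(U)=\binom{u}{\le r}-\gamma(U)
\]
counts repetitions of colours in $U$. By~\eqref{e:known}, $N\to\infty$ as $k\to\infty$, so Theorem~\ref{t:lower} follows from the next statement.

\begin{theorem}\label{t:structure}
Suppose that the pattern has $k\ge N^{r-c}$ colours. Then there is a set $W\subset V$, of size $n$ say, with $\gamma(W)=k$ and $R(W)=O(n^{r-1+7\alpha})$. Moreover, $k=\binom{n'}r+O(n^{r-1-3\alpha})$ for some integer $n'=(1+o(1))n$.
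\end{theorem}

The proof has three parts. We first show that $\gamma$ is locally a polynomial in a weighted count of the vertices. Next, we follow this polynomial as vertices are deleted, and deduce that some large set is almost rainbow. Finally, we show that $\gamma$ is very rigid on almost rainbow sets. This allows us to enlarge such a set until it sees every colour, and then to read off $k$.

\subsection{Differences and polynomials}
The \emph{core} of a colour appearing in $U$ is the intersection of the members of $U^{(\le r)}$ of that colour. The colour is \emph{unique} in $U$ if its core has size $r$, that is, if it is used just once, on an $r$-set. The \emph{degree} $d_U(v)=\gamma(U)-\gamma(U-v)$ counts the colours whose core contains $v$. Hence
\begin{equation}\label{e:deg}
\sum_{v\in U}d_U(v)\le r\gamma(U),\quad d_U(v)\le\binom{u-1}{\le r-1},\quad d_{U-w}(v)\ge d_U(v)-O(u^{r-2}).
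\end{equation}
The first two bounds appear in~\cite{KN}. The third holds because a colour counted by $d_U(v)$ but not by $d_{U-w}(v)$ has both $v$ and $w$ in its core.

Call $U$ \emph{reduced} if it has no vertex of degree zero. Every set has a reduced subset with the same colours.

\begin{lemma}\label{l:reduced}
If $U$ is reduced, then $u\le 2rN$.
\end{lemma}
\begin{proof}
For each $v\in U$, choose $e_v\in U^{(\le r)}$ whose colour has $v$ in its core. The graph joining each $v$ to the other vertices of $e_v$ has at most $(r-1)u$ edges, so it has an independent set of size at least $u/2r$. Delete the vertices of this set one by one. When $v$ is deleted, the colour of $e_v$ disappears, so each deletion gives a new value.
\end{proof}

For $T\subset U$, define the \emph{difference} $\partial_T(U)=\sum_{Z\subset T}(-1)^{|Z|}\gamma(U\sm Z)$. Then $\partial_{T+v}(U)=\partial_T(U)-\partial_T(U-v)$, and
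\[
\gamma(U\sm Z)=\sum_{T\subset Z}(-1)^{|T|}\partial_T(U).
\]
We regard functions on the subsets of a set as multilinear polynomials, so the differences are, up to sign, the coefficients of $Z\mapsto\gamma(U\sm Z)$. The second part of the next lemma is a random restriction argument of the kind familiar from circuit complexity~\cite{FSS}.

\begin{lemma}\label{l:diff}
\textup{(i)} For fixed $j\ge1$, each colour contributes to $O(1)$ of the differences $\partial_T(U)$ with $|T|=j$, and contributes $O(1)$ to each. Also, for any $v\in U$,
\[
\sum_{|T|=j}|\partial_T(U)|=O(\gamma(U))\quad\text{and}\quad\sum_{|T|=j,\ v\in T}|\partial_T(U)|=O(u^{r-1}).
\]
\textup{(ii)} Fix $\eta>0$ and let $D(\eta)=\lceil (r+1)/\eta\rceil$. If $A$ is a uniformly random subset of $U$ of a given size at most $u^{1-\eta}$, then with probability $1-O(1/u)$, the function $Z\mapsto\gamma(U\sm Z)$ has degree at most $D(\eta)$ on the subsets of $A$.
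\end{lemma}
\begin{proof}
A \emph{cover} of a colour is a subset of $U$ meeting all the members of $U^{(\le r)}$ of that colour, so the colour is missing from $U\sm Z$ exactly when $Z$ is a cover. Any minimal cover can be built by repeatedly choosing a vertex from the first set not yet met. Thus there are at most $r^j$ minimal covers of size $j$, and $O(1)$ sets of size $j$ are unions of minimal covers. The contribution of the colour to $\partial_T(U)$ is at most $2^{|T|}$ in absolute value, and vanishes unless $T$ is such a union. This proves (i), since only $O(u^{r-1})$ colours are used on sets containing $v$.

Let $D=D(\eta)$. If the degree in (ii) exceeds $D$, then for some colour, $A$ contains either a minimal cover of size more than $D$, or a union of minimal covers of size in $(D,2D]$. A given $j$-set lies in $A$ with probability at most $u^{-\eta j}$. So this has probability $O(u^{-\eta D})$ for each of the $O(u^r)$ colours.
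\end{proof}

We set $D_0=D(1/20)$ and $D_1=D(\alpha)$. Two elements are \emph{twins} for a function on subsets if the function is invariant under transposing them; this is an equivalence relation. We need four facts about polynomials.
\begin{itemize}
\item[(P1)] A nonzero multilinear polynomial of degree at most $D$ is nonzero on a $p$-random subset with probability at least $\min(p,1-p)^D$. To see this, fix all the variables outside a monomial of maximum degree.
\item[(P2)] (Kane~\cite{Kane}) For fixed $D$, the sign of a polynomial of degree at most $D$ on $\{0,1\}^M$ changes along at most a proportion $M^{-1/2+o(1)}$ of the edges of the cube.
\item[(P3)] (Nisan and Szegedy~\cite{NS}) If $g:\{0,1\}^M\to\{0,1\}$ has degree $D$, then each point $x$ has at most $2D^2$ neighbours $y$ with $g(y)\ne g(x)$.
\item[(P4)] (Bombieri and Pila~\cite{BP}) An absolutely irreducible plane curve of fixed degree $e\ge2$ has at most $K^{1/e+o(1)}$ integer points in a square of side $K$, uniformly in its coefficients. Hence any plane curve of bounded degree has $O(K^{0.55})$ integer points in such a square, apart from those on lines contained in the curve.
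\end{itemize}

\begin{lemma}\label{l:poly}
Fix $b$ and $D$, and let $K$ be large. If $G\in\mathbb R[x_1,\dots,x_b]$ has degree at most $D$ and takes at most $K^{1.4}$ values on $\{0,\dots,K\}^b$, then $G$ is a polynomial in a single linear form.
\end{lemma}
\begin{proof}
Suppose not. We show that $G$ takes $\Omega(K^{1.45})$ values. First let $b=2$. If $G$ is constant on a line, then its top-degree part vanishes in the direction of the line, so at most $D$ directions occur. The derivative of $G$ in any direction is a nonzero polynomial, so it vanishes on at most $D$ lines. Thus $G$ is constant on $O(1)$ lines, and these contain $O(K)$ points of the grid. By (P4), each value is taken at $O(K^{0.55})$ of the other points, as required.

For general $b$, the gradients of $G$ are not all parallel. So for generic $x,\xi\in\mathbb R^b$, the vectors $\nabla G(x)$ and $\nabla G(x+\xi)$ are independent and $\nabla G(x)\cdot\xi\neq0$. Hence, for some coordinate vector $e$, the polynomial
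\[
(\nabla G(x)\cdot\xi)(\nabla G(x+\xi)\cdot e)-(\nabla G(x+\xi)\cdot\xi)(\nabla G(x)\cdot e)
\]
is not identically zero. It is therefore nonzero for some $x,\xi\in\{0,\dots,2D\}^b$. The polynomial $(i,j)\mapsto G(x+i\xi+je)$ then has independent gradients at $(0,0)$ and $(1,0)$, and we apply the case $b=2$ to it with $0\le i,j\le K/8D$.
\end{proof}

\subsection{Flat sets}
Call $T\subset U$ \emph{flat in $U$} if there are a polynomial $\phi$ of degree at most $D_0$ with $\phi'(0)=1$, and weights $w_v\in[d_U(v)/2,\,2d_U(v)]$ for $v\in T$, such that
\[
\gamma(U\sm Z)=\phi\Bigl(-\sum_{v\in Z}w_v\Bigr)\quad\text{for all }Z\subset T.
\]
By the mean value theorem, each $j$-subset $T'$ of $T$ then satisfies
\begin{equation}\label{e:mvt}
\partial_{T'}(U)=\phi^{(j)}(\xi)\prod_{v\in T'}w_v\quad\text{for some }\xi\in\Bigl[-\sum_{v\in T'}w_v,\,0\Bigr].
\end{equation}
If $|T|>D_0$ and the weights are positive, then $\phi$ and the weights are unique, even without the stated bounds on the weights. Indeed, by~\eqref{e:mvt}, $\deg\phi$ is the largest order of a nonzero difference, and the differences of that order determine the ratios of the weights. Interpolation then determines $\phi$ up to a scaling of its argument, which is fixed by $\phi'(0)=1$.

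Given an ordering $v_1,\dots,v_u$ of $U$, we write $U_s=U\sm\{v_1,\dots,v_s\}$.

\begin{lemma}\label{l:flat}
Fix $a\in\N$ and $\beta>0$. Let $U$ be large and let $u^{1-\eps}\le S\le(1-\beta)u$. Choose an ordering of $U$ and an index $s\in\{0,\dots,S\}$ uniformly and independently. With probability at least $1-u^{-1/200}$, the set $T=\{v_{s+1},\dots,v_{s+a}\}$ either is flat in $U_s$, or consists of vertices of degree less than $u^{r-1.01}$ in $U_s$.
\end{lemma}
\begin{proof}
Let $y=\lfloor u^{0.1}\rfloor$ and $Y=\{v_{s+1},\dots,v_{s+y}\}$, and put $g(Z)=\gamma(U_s\sm Z)$ for $Z\subset Y$. By Lemma~\ref{l:diff}, $g$ has degree at most $D_0$ with probability $1-O(1/u)$.

\textbf{Step 1: vertices of equal degree are twins.} Consider an auxiliary experiment. Choose distinct $v,v'\in U$ at random, order the other vertices at random, and let $X_i$ be $U$ with the first $i$ of them removed. Call $i$ a \emph{switch} if $v$ and $v'$ have equal degrees in exactly one of $X_i$ and $X_{i+1}$.

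Let $M=\lfloor u^{0.9}\rfloor$ and $i\le S+y$. Condition on $v$, $v'$, $X_i$ and the set $A$ of the next $M$ vertices. Except with probability $O(1/u)$, the integer-valued function
\[
q(Z)=\gamma((X_i\sm Z)-v)-\gamma((X_i\sm Z)-v')
\]
has degree at most $D_0$ on the subsets of $A$. Each layer of edges within $\sqrt M$ of the middle of this cube contains a proportion $\Omega(M^{-1/2})$ of all the edges. Applying (P2) to $q^2-1/2$, we find that the expected number of switches within $\sqrt M$ of $i+M/2$ is at most $u^{o(1)}$. So the expected number of switches in $[M,S+y]$ is at most $SM^{-1/2+o(1)}$. The probability that $s\ge M$ and $[s,s+y)$ contains a switch is therefore at most $yM^{-1/2+o(1)}$.

Now let $v,v'$ be the vertices in two given positions of $Y$. Together with $U_s$ and the ordered set $Y\sm\{v,v'\}$, they are distributed as $v$, $v'$, $X_s$ and the next $y-2$ vertices are in the auxiliary experiment. Suppose that $\deg g\le D_0$, and that $v,v'$ have equal degrees in $U_s$ but are not twins for $g$. By (P1), a random ordering of $Y\sm\{v,v'\}$ produces a switch with probability at least $2^{-D_0}$. We sum over the pairs of positions. Except with probability
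\[
O(M/S)+y^3M^{-1/2+o(1)}=O(u^{-0.05}),
\]
any two vertices of $Y$ with equal degrees in $U_s$ are twins for $g$.

\textbf{Step 2: few values and large classes.} Let $\rho(X)$ be the number of values of the pattern that are at most $\gamma(X)$. This is increasing in $X$, so telescoping gives
\[
\mathbb E[\rho(U_s)-\rho(U_{s+j})]\le jN/S\le ju^{2\eps}\qquad(1\le j\le y).
\]
Put $H=u^{0.01}$. By Markov's inequality and symmetry, with probability $1-O(u^{2\eps}/H)$, the function $g$ takes at most $Hy+1$ values, and $\rho(U_s)-\rho(U_s-v)\le H$ for every $v\in T$.

Partition $Y$ into classes according to degree in $U_s$, and let $K=\lfloor y/H^2\rfloor$. The vertices with $\rho(U_s)-\rho(U_s-v)\le H$ fill at most $H+1$ classes, so only $O(y/H)$ of them lie in classes smaller than $K$. Given $U_s$ and $Y$, the set $T$ is a random subset of $Y$. Hence, with a further loss of $O(1/H)$ in probability, the classes $Y_1,\dots,Y_b$ meeting $T$ all have size at least $K$. The total probability of failure so far is less than $u^{-1/200}$.

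\textbf{Step 3: flatness.} Suppose that nothing has failed. On subsets $Z$ of $Y_1\cup\dots\cup Y_b$, the function $g$ is a polynomial of degree at most $D_0$ in the numbers $x_i=|Z\cap Y_i|$. Since $Hy+1\le K^{1.4}$, Lemma~\ref{l:poly} shows that it has the form $\phi(-\sum w_ix_i)$. Give each vertex of $Y_i$ the weight $w_i$.

Let $w=|w_i|$ be the largest absolute value of a weight. By~\eqref{e:deg}, the polynomial $\phi(-w_ix)-\phi(0)$ is $O(Ku^{r-1})$ at $x=0,\dots,K$, so its coefficient of $x^j$ is $O(K^{1-j}u^{r-1})$. Consequently,
\[
w|\phi'(\xi)-\phi'(0)|=O(u^{r-1}/K)=O(u^{r-1.08})\quad\text{for }|\xi|\le w.
\]
Each $v\in T$ has $d_{U_s}(v)=w_v\phi'(\xi_v)$ for some $|\xi_v|\le w$. If one of these degrees is at least $u^{r-1.01}$, then $w|\phi'(0)|\ge u^{r-1.01}/2$, and so $d_{U_s}(v)=(1+o(1))w_v\phi'(0)$ for all $v\in T$. Rescaling so that $\phi'(0)=1$ shows that $T$ is flat.
\end{proof}

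\subsection{Critical sets}
Call $U$ \emph{$\theta$-critical} if $\gamma(X)\le(|X|/u)^{r-\theta}\gamma(U)$ for all nonempty $X\subset U$. Every vertex of such a set has degree at least $(r-\theta-o(1))\gamma(U)/u$. The sum of the degrees is the sum of the sizes of the cores, so at most $(\theta+o(1))\gamma(U)$ colours fail to be unique in $U$.

\begin{lemma}\label{l:critical}
There is a constant $C=C(r)$ such that for any fixed $0<\theta\le1/2$, every large $\theta$-critical set $U$ with $\gamma(U)\ge u^{r-\eps}$ satisfies
\[
(1+C\theta)\gamma(U)\ge(1-o(1))\binom ur.
\]
\end{lemma}
\begin{proof}
Fix a small $\beta=\beta(r)>0$, to be chosen in Step 4. Let $S=\lfloor(1-\beta)u\rfloor$ and $\mu=u^{-1/500}$, and order $U$ at random.

For $v\in U$, choose one set of each colour with $v$ in its core. There are $\Omega(\gamma(U)/u)$ such sets, and any other vertex lies in $O(u^{r-2})$ of them. By Azuma's inequality, except with probability $\exp(-u^{\Omega(1)})$, we have $d_{U_s}(v)=\Omega(\gamma(U)/u)$ for all $s\le S$ and $v\in U_s$. In particular, these degrees exceed $u^{r-1.01}$.

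Call $s\le S$ \emph{good} if $T+v_{s+1}$ is flat in $U_s$ for all but a proportion $\mu$ of the $(2D_0+2)$-subsets $T$ of $U_{s+1}$. By Lemma~\ref{l:flat} and Markov's inequality, we may fix an ordering for which the degree bound holds and at most $\mu u$ indices are not good.

From now on, we divide all colour counts, degrees, differences and weights by $\gamma(U)$, and rescale the polynomials accordingly. Write $f=\gamma/\gamma(U)$ and $h=u^{r-1}/\gamma(U)$. All the degrees in the sets $U_s$ are then $\Omega(1/u)$ and $O(h)$. Since $h\le u^{\eps-1}$, we have $\sqrt\mu\,uh=o(1)$ and $uh^2=o(1)$.

\textbf{Step 1: a polynomial for each good index.} Let $s$ be good. By averaging, there is a $(D_0+1)$-set $T_0$ such that $T_0\cup T\cup\{v_{s+1}\}$ is flat for all but a proportion $O(\mu)$ of the $(D_0+1)$-sets $T\subset U_{s+1}$. Call such sets $T$ \emph{typical}. By uniqueness, the polynomial and the weight of $v_{s+1}$ are the same for all typical $T$. Denote them by $\phi_s$ and $\omega_s$.

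By Lemma~\ref{l:diff}, a proportion of the sets $T$ as close to $1$ as we wish satisfy
\begin{equation}\label{e:tame}
\partial_{T'}(U_s)=O(u^{-|T'|})\quad\text{for all }T'\subset T.
\end{equation}
Take a typical $T$ with this property. Its weights are $\Theta(1/u)$, so by~\eqref{e:mvt}, each derivative $\phi_s^{(j)}$ is $O(1)$ at some point within $O(1/u)$ of zero. By downward induction on $j$, all the coefficients of $\phi_s$ are $O(1)$. Using~\eqref{e:mvt} again, we get
\begin{equation}\label{e:ratio}
\phi_s^{(j)}(0)=\frac{\partial_{T'}(U_s)}{\prod_{v\in T'}d_{U_s}(v)}+O(1/u)\quad\text{for }T'\in T^{(j)}.
\end{equation}

If $s<s'$ are good and $T'\subset U_{s'}$, then
\[
\partial_{T'}(U_s)-\partial_{T'}(U_{s'})=\sum_{s\le i<s'}\partial_{T'+v_{i+1}}(U_i).
\]
By Lemma~\ref{l:diff}, the mean absolute value of this over the $j$-sets $T'$ is $O((s'-s)hu^{-j})$. As $|U_{s'}|\ge\beta u$, we can choose $T\subset U_{s'+1}$ all of whose subsets obey this bound, and which is typical and satisfies~\eqref{e:tame} for both $s$ and $s'$. Now~\eqref{e:ratio} gives, coefficient by coefficient,
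\begin{equation}\label{e:bridge}
\phi_{s'}=\phi_s+O((s'-s)h).
\end{equation}

\textbf{Step 2: one polynomial for the whole chain.} Call $s<S$ \emph{clean} if $s$ and $s+1$ are both good. For clean $s$, put $\lambda_s=\phi_s'(-\omega_s)=1+O(\omega_s)$. Uniqueness, applied to a set that is typical for both indices, gives the exact relation
\[
\phi_{s+1}(x)=\phi_s(x/\lambda_s-\omega_s).
\]
For all other $s$, set $\lambda_s=1$ and reset $\omega_s=0$. Define
\[
\Lambda_s=\prod_{i<s}\lambda_i\quad\text{and}\quad\ell_s=\sum_{i<s}\omega_i/\Lambda_i.
\]
Since $\sum\omega_s\le2\sum(f(U_s)-f(U_{s+1}))\le2$, we have $\Lambda_s=\Theta(1)$, and any composition of consecutive maps $x\mapsto x/\lambda_s-\omega_s$ has bounded coefficients.

Let $s_0\le\mu u$ be the first good index, and let $\phi=\phi_{s_0}$. We use the exact relation at clean indices and~\eqref{e:bridge} across the gaps, whose total length is $O(\mu u)$. For all good $s$, this yields $\phi_s(x)=\phi(x/\Lambda_s-\ell_s)+O(\mu uh)$, coefficient by coefficient. Comparing values and derivatives at zero, we obtain
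\begin{equation}\label{e:follow}
\phi(-\ell_s)=f(U_s)+o(1)\quad\text{and}\quad\phi'(-\ell_s)=\Lambda_s+o(1).
\end{equation}
Each of $f(U_s)$, $\ell_s$ and $\Lambda_s$ changes by $O(h)$ at each step, so~\eqref{e:follow} holds for all $s\le S$.

\textbf{Step 3: degrees fall no faster than $\Lambda_s$.} By the last inequality in~\eqref{e:deg}, we have
\[
d_{U_{s+1}}(v)/d_{U_s}(v)\ge\lambda_s(1-O(h))\quad\text{for all }s<S\text{ and }v\in U_{s+1}.
\]
If $s$ is clean and $v$ lies in a set typical for $s$, then by~\eqref{e:mvt} this ratio equals
\[
1-\omega_s\phi_s''(0)+O(h^2)=\lambda_s(1+O(h^2)).
\]
The latter estimate fails for only $O(\mu u^2)$ pairs $(s,v)$, so for all but $o(u)$ vertices it fails at most $\sqrt\mu\,u$ times. Write $p=r-1/2$. Each such vertex $v\in U_s$ has
\[
d_{U_s}(v)\ge(1-o(1))\Lambda_sd_U(v)\ge(p-o(1))\Lambda_s/u.
\]
Summing over $v$ and using~\eqref{e:deg} gives $(p-o(1))\Lambda_s|U_s|/u\le rf(U_s)$. Criticality gives $|U_s|/u\ge f(U_s)^{1/p}$. Therefore
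\begin{equation}\label{e:ode}
\Lambda_s\le(r/p+o(1))f(U_s)^{1-1/p}.
\end{equation}

\textbf{Step 4: $\phi$ has degree $r$.} Let $\ell=\ell_S$. The points $-\ell_s$ are $o(1)$-dense in $[-\ell,0]$, and $f(U_s)=\Omega(1)$ by~\eqref{e:ode}. Since $r/p^2\le8/9$, it follows from~\eqref{e:follow} and~\eqref{e:ode} that
\[
0<\phi\le2\quad\text{and}\quad(\phi^{1/p})'\le1\quad\text{on }[-\ell,0].
\]
Also, $\phi(0)=1-o(1)$ and $\phi(-\ell)^{1/p}\le\beta+o(1)$. Hence $\ell\ge1/2$, and $\phi\le(3\beta)^p$ on $[-\ell,-\ell+\beta]$.

Suppose that $\deg\phi\le r-1$. As $\phi'(0)=1$, Markov's inequality for the derivative of a polynomial gives $\ell\le4r^2$. Extrapolating from $[-\ell,-\ell+\beta]$, we find that $\phi(0)\le C'\beta^{p-(r-1)}=C'\beta^{1/2}$, where $C'$ depends only on $r$. This is a contradiction if $\beta$ is small enough.

So $e=\deg\phi\ge r$. By~\eqref{e:mvt}, almost all $e$-subsets of $U_{s_0}$ have a nonzero difference. By Lemma~\ref{l:diff}, there are only $O(u^r)$ such subsets, so $e=r$. Thus $(1-o(1))\binom ur$ differences of order $r$ in $U_{s_0}$ are nonzero. A colour that is unique in $U$ contributes to at most one of them. Each of the at most $(\theta+o(1))\gamma(U)$ other colours contributes to a number bounded in terms of $r$. The lemma follows.
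\end{proof}

\subsection{Almost rainbow sets}
Call $U$ \emph{$\delta$-rainbow} if $R(U)\le\delta u^r$, and put
\[
q_U(v)=R(U)-R(U-v)=\binom{u-1}{\le r-1}-d_U(v).
\]
A colour contributes to $q_U(v)$ the number of its sets in $U$ that contain $v$, less one if $v$ is in its core. It follows that $R(U)$ and $q_U(v)$ are nonnegative and increasing in $U$. We also have
\begin{equation}\label{e:q}
rR(U)-O(u^{r-1})\le\sum_{v\in U}q_U(v)\le2rR(U).
\end{equation}
The lower bound follows from~\eqref{e:deg}, and the upper bound holds because at most $2R(U)$ sets have a repeated colour.

Suppose that $U$ is $\delta$-rainbow. At most $R(U)+O(u^{r-1})$ colours are not unique, so Lemma~\ref{l:diff} and~\eqref{e:q} show that all but a proportion $O(\delta)+o(1)$ of the $r$-sets $T$ and of the vertices $v$ satisfy
\begin{equation}\label{e:most}
\partial_T(U)=1\quad\text{and}\quad d_U(v)\ge\frac23\binom u{r-1}.
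\end{equation}

Say that $U$ has \emph{profile} $\pi$ if $\pi$ is a polynomial of degree at most $r$ and, for each $0\le j\le r$, we have $\gamma(U\sm T)=\pi(j)$ for more than half of the sets $T\in U^{(j)}$. A set has at most one profile. A vertex $v$ is \emph{regular} in $U$ if $U$ has a profile $\pi$ and $U-v$ has profile $j\mapsto\pi(j+1)$. All the regular vertices have the same degree, namely $\pi(0)-\pi(1)$. Finally, let
\[
L(u)=(N/u)^2u^{3\alpha}.
\]
This is decreasing in $u$, and $L(u)\le u^{3\eps}$ when $U$ is large.

\begin{lemma}\label{l:regular}
There is a $\delta_0=\delta_0(r)>0$ such that every large $\delta_0$-rainbow set $U$ has a profile with leading term $(-j)^r/r!$, and all but $O(L(u))$ of its vertices either are regular or have degree zero.
\end{lemma}
\begin{proof}
Let $E$ be the set of vertices of positive degree that are not regular. Order $U$ at random, and let $A$ consist of the first $M=\lfloor u^{1-\alpha}\rfloor$ vertices. Put $g(Z)=\gamma(U\sm Z)$ for $Z\subset A$. Lemma~\ref{l:reduced}, applied to a reduced subset of $U$ with the same colours, shows that $N=\Omega(u)$.

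\textbf{Step 1: a large class of twins.} Apply Lemma~\ref{l:flat} with $S=M-2$ and $a=D_0+1$, noting that $U_s$ is $2\delta_0$-rainbow. We combine it with~\eqref{e:most} and Lemma~\ref{l:diff}. With probability $1-O(\delta_0)-o(1)$, the set $T$ is flat in $U_s$, its $r$-subsets have difference $1$, and its larger subsets have difference $0$. In that case~\eqref{e:mvt} shows that $\deg\phi=r$ and that all products of $r$ weights are equal. The weights are then equal, so $v_{s+1}$ and $v_{s+2}$ have the same degree in $U_s$.

Given $A$ and these two vertices, $U\sm U_s$ is a subset of the rest of $A$ of uniformly random size. Equivalently, it is a $p$-random subset with $p$ uniform in $[0,1]$. If $\deg g\le D_1$ and the two vertices are not twins for $g$, then by (P1) their degrees differ with probability at least $2^{-D_1}/(D_1+1)$. So the expected proportion of pairs in $A$ that are not twins is $O(\delta_0)+o(1)$. If $\delta_0$ is small, then with probability at least $1/2$ there is a class of twins $B\subset A$ with $|B|\ge(1-1/(10r))M$.

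Each of the following holds with probability $1-o(1)$, so we may fix $A$ and $B$ for which they all hold.
\begin{itemize}
\item[(a)] We have $\deg g\le D_1$, and only $o(M^r)$ sets $T\subset A$ with $|T|>r$ have $\partial_T(U)\ne0$. Indeed, by Lemma~\ref{l:diff}, the expected number of such sets of a fixed size $j$ is $O(u^r(M/u)^j)$.
\item[(b)] Each family $\{T\in X^{(j)}:\gamma(X\sm T)=m\}$, where $j\le r$ and $X$ is $U$ or some $U-v$, has the same density in $A^{(j)}$ as in $U^{(j)}$, up to $o(1)$. So do the two families defined by~\eqref{e:most}. This follows from Azuma's inequality, as there are polynomially many families.
\item[(c)] We have $|E\cap A|\ge|E|M/2u-\log u$, by Chebyshev's inequality.
\end{itemize}
For $j\le r$, at least four fifths of the $j$-subsets of $A$ lie in $B$. By (b) and symmetry, all the $r$-subsets and vertices of $B$ satisfy~\eqref{e:most}.

\textbf{Step 2: few curves.} Let $B_i$ denote any $i$-subset of $B$. For $X\subset B$ and $Y\subset A\sm B$, we have $g(X\cup Y)=p_Y(|X|)$, where
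\[
p_Y(j)=\sum_{i}\sum_{T\subset Y}(-1)^{i+|T|}\partial_{B_i\cup T}(U)\binom ji.
\]
By (a) and symmetry, the only nonzero term with $i\ge r$ is $(-1)^r\binom jr$. In particular, (b) shows that $U$ has profile $p_\emptyset$, that the vertices of $B$ are regular, and that $U-v$ has profile $p_{\{v\}}$ for each $v\in A\sm B$.

Let $x_Y=r-1+\partial_{B_{r-1}}(U\sm Y)\in\mathbb Z$, and write $p_Y(j)=\Phi_Y(x_Y-j)$. The identity $\binom{x-j}r=\sum_i(-1)^i\binom ji\binom{x-i}{r-i}$ shows that $\Phi_Y(y)-\binom yr$ has degree at most $r-2$. The coefficients of $\Phi_Y$ are polynomials of bounded degree in $Y$.

We claim that only $O(N/M)$ different polynomials $\Phi_Y$ occur. Let $\Phi$ and $\Psi$ be two of them. If the curve $\Phi(y)=\Psi(z)$ contains a line, then comparing the two leading coefficients shows that the line is $z=y$ or $z=r-1-y$. So after discarding at most half of the polynomials, no such curve with $\Phi\ne\Psi$ contains a line. Choose one $Y$ for each remaining polynomial. Each set $\{p_Y(j):0\le j\le|B|\}$ consists of at least $|B|/r$ values of the pattern, and by (P4), any two of these sets share $O(M^{0.55})$ elements. Hence any $t\le M^{0.4}$ of them cover $\Omega(tM)$ values. Since $N=o(M^{1.4})$, the claim follows.

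\textbf{Step 3: few exceptions.} For each $\Psi\ne\Phi_\emptyset$ that occurs, take an affine function of the coefficients that equals $0$ at $\Psi$ and $1$ at $\Phi_\emptyset$. The product of these functions, evaluated at $\Phi_Y$, is the indicator of the event $\Phi_Y=\Phi_\emptyset$, and it has degree $O(N/M)$ in $Y$. By (P3), all but $O((N/M)^2)$ vertices $v\in A\sm B$ have $\Phi_{\{v\}}=\Phi_\emptyset$.

For such a vertex, $p_{\{v\}}(j)=p_\emptyset(j+b)$, where $b=\partial_{B_{r-1}+v}(U)$. By Lemma~\ref{l:diff} and symmetry, $|b|=O((u/M)^{r-1})$, so $|b|<|B|$. If $b<0$, then $\gamma(U)=p_{\{v\}}(|b|)\le p_\emptyset(1)<\gamma(U)$, which is absurd. If $b\ge2$, then
\[
d_U(v)\ge p_\emptyset(0)-p_\emptyset(2)\ge\frac43\binom u{r-1}-O(u^{r-2}),
\]
contrary to~\eqref{e:deg}. So either $b=0$ and $v$ has degree zero, or $b=1$ and $v$ is regular. Thus $|E\cap A|=O((N/M)^2)$, and (c) gives $|E|=O(L(u))$.
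\end{proof}

We may assume that $\delta_0\le1/(10\,r!)$. Deleting regular vertices repeatedly gives the following.

\begin{lemma}\label{l:descent}
Let $W$ be a reduced set of size $n$. Let $m$ be an integer such that $n^{1-1/(2r)}\le m\le n/r$, $m^{1+\eps}\ge N$ and $R(W)\le\delta_0m^r$. Then there is an integer-valued polynomial $Q$ of degree at most $r-1$ with $Q(n)=R(W)$ such that, for all integers $m\le x\le n$,
\[
0\le Q(x)\le2(x/n)^rR(W)+O(L(n)x^{r-1}).
\]
\end{lemma}
\begin{proof}
Lemma~\ref{l:regular} applies to every subset of $W$ of size at least $m$. Call a vertex \emph{ordinary} if it is regular in $W$. As $W$ is reduced, all but $O(L(n))$ vertices are ordinary; note that $L(n)\ge1$ by Lemma~\ref{l:reduced}. The ordinary vertices share the same value of $q_W$, which by~\eqref{e:q} is at most $4rR(W)/n\le4\delta_0m^{r-1}$. Since $q_U(v)$ is increasing in $U$, an ordinary vertex has positive degree in every subset of $W$ of size at least $m$ that contains it. So every such subset has a regular vertex.

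Delete regular vertices one at a time to get $W=W_n\supset W_{n-1}\supset\dots\supset W_m$ with $|W_x|=x$. If $\pi$ is the profile of $W$, then $\gamma(W_x)=\pi(n-x)$. Hence $R(W_x)=Q(x)$, where $Q(x)=\binom x{\le r}-\pi(n-x)$. The terms of degree $r$ cancel, and $Q$ is integer-valued because it takes integer values at more than $r$ consecutive integers.

Let $m<x\le n$. Each regular vertex of $W_x$ has $q_{W_x}(v)=Q(x)-Q(x-1)$. Among the other vertices, $O(L(m))$ are ordinary and have $q_{W_x}(v)=O(R(W)/n)$, while $O(L(n))$ are not ordinary and have $q_{W_x}(v)=O(x^{r-1})$. Writing $K_x=L(n)x^{r-1}+L(m)R(W)/n$, we get from~\eqref{e:q} that
\[
x(Q(x)-Q(x-1))\ge rQ(x)-O(K_x).
\]
Equivalently,
\[
Q(x-1)\Big/\binom{x-1}r\le Q(x)\Big/\binom xr+O(K_x/x^{r+1}).
\]
Summing these inequalities gives $Q(x)\le(x/n)^rR(W)+O(K_x)$ for $m\le x\le n$. The lemma follows, since $L(m)/n\le n^{3\eps-1}=o((m/n)^r)$.
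\end{proof}

\subsection{Proof of Theorem~\ref{t:structure}}
Every set of size $\Omega(N^{1-2c})$ is large. We first claim that there is a $\delta_1=\delta_1(r)>0$ such that every reduced $\delta_1$-rainbow set $W$ of size $n=\Omega(N^{1-2c})$ satisfies
\begin{equation}\label{e:improve}
R(W)=O(L(n)n^{r-1})=o(n^r).
\end{equation}
Let $\tau=\tau(r)>0$ be small, and apply Lemma~\ref{l:descent} with $m=\lceil\tau n\rceil$ and $\delta_1=\delta_0\tau^r$. Interpolating $Q$ at $m,2m,\dots,rm$ gives
\[
R(W)=Q(n)\le C'\tau R(W)+O(L(n)n^{r-1}),
\]
where $C'$ depends only on $r$. Taking $\tau\le1/(2C')$ proves the claim.

Next, we find a set to which~\eqref{e:improve} applies. We may assume that $V$ is reduced, so that $|V|\le2rN$. Choose a nonempty $U\subset V$ maximising $\gamma(U)/u^{r-1/2}$. This set is $1/2$-critical, and the maximum is at least $k/|V|^{r-1/2}=\Omega(N^{1/2-c})$. Since $\gamma(U)=O(u^r)$ and $u=O(N)$, it follows that
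\[
u=\Omega(N^{1-2c})\quad\text{and}\quad\gamma(U)=\Omega(u^{r-c}).
\]
Lemma~\ref{l:critical} now gives $\gamma(U)=\Omega(u^r)$. Fix a small $\theta>0$ and choose a nonempty $U'\subset U$ maximising $\gamma(U')/|U'|^{r-\theta}$. Then $U'$ is $\theta$-critical, $|U'|=\Omega(u)$ and $\gamma(U')=\Omega(|U'|^r)$. By Lemma~\ref{l:critical} again, $\gamma(U')\ge(1-C\theta-o(1))\binom{|U'|}r$. If $\theta$ is small enough, a reduced subset of $U'$ with the same colours is $\delta_1$-rainbow.

Among all the reduced $\delta_1$-rainbow sets, choose $W$ with the most colours, and let $n=|W|$. As $\gamma(W)\ge\gamma(U')$, we have $n=\Omega(N^{1-2c})$, so~\eqref{e:improve} holds. Suppose that some colour is missing from $W$. Add a set of that colour to $W$, and pass to a reduced subset with the same colours. The resulting set has at most $n+r$ vertices and more than $\gamma(W)=(1-o(1))\binom nr$ colours, so it is $\delta_1$-rainbow. This contradicts the choice of $W$. Hence $\gamma(W)=k$.

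It follows that $N\le k^{1/(r-c)}=O(n^{1+2\alpha})$, so $L(n)=O(n^{7\alpha})$. By~\eqref{e:improve}, $R(W)=O(n^{r-1+7\alpha})$, which is the first assertion of the theorem.

We may now apply Lemma~\ref{l:descent} with the much smaller value $m=\lceil n^{1-10\alpha}\rceil$. It gives $Q(x)=O(n^{7\alpha}x^{r-1})$ for $m\le x\le n$. By interpolation at $m,2m,\dots,rm$, the coefficient of $x^j$ in $Q$ is $O(n^{7\alpha}m^{r-1-j})$. As $Q$ is integer-valued, its coefficient of $x^{r-1}$ is $b/(r-1)!$ for some integer $b=O(n^{7\alpha})$. Therefore
\begin{align*}
k=\binom n{\le r}-Q(n)&=\binom nr+(1-b)\binom n{r-1}+O(n^{7\alpha}mn^{r-2})\\
&=\binom{n+1-b}r+O(n^{r-1-3\alpha}).
\end{align*}
This proves Theorem~\ref{t:structure}, and with it Theorem~\ref{t:lower}.\qed

\section{Upper bounds}\label{s:upper}
The idea is to write $k$ as a polynomial in $n$, and to build a pattern on $[n]$ in which every set that is not too small sees the value of this polynomial at its own size. Each coefficient is stored in a colouring all of whose colours appear on every moderately large set. Ran\dj elovi\'c~\cite{Ran} used random colourings of graphs with this property to adjust the total number of colours in his work on Erickson's conjecture.

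\begin{lemma}\label{l:counter}
Fix $s\ge2$ and let $n$ be large. For each $1\le a\le n$, there is a colouring of $[n]^{(s)}$ with $a$ available colours in which every set $X$ with $|X|^{s-1}\ge a\log^2n$ sees all of them.
\end{lemma}
\begin{proof}
Let $y$ be least with $y^{s-1}\ge a\log^2n$. In a random colouring, the probability that some $y$-set misses a colour is at most $an^y\exp(-\binom ys/a)=o(1)$.
\end{proof}

We shall want to give several colours to the same set. The next lemma makes this possible at the cost of two units of uniformity.

\begin{lemma}\label{l:witness}
Fix $r$ and $M$, and let $n$ be large. Suppose that each of a collection of colours is assigned a family of \emph{witnesses} in $[n]^{(\le r-2)}$, and that no set is a witness for more than $M$ colours. Then there is a pattern on $[n]$, using these colours and one extra colour, in which every set $X$ with $|X|\ge\log^2n$ sees precisely the extra colour and the colours with a witness inside $X$.
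\end{lemma}
\begin{proof}
Independently, give each $r$-set a uniformly random colour from among the at most $2^rM$ colours with a witness inside it. Use the extra colour if there are none, and on all the smaller sets. No set sees a colour that it should not.

Let $A$ be a witness for some colour, and let $Y$ be a set of size $y=\lceil\log^2n\rceil-r$ disjoint from $A$. Since $r-|A|\ge2$, at least $\binom y2$ sets of size $r$ lie between $A$ and $A\cup Y$. The probability that none of them gets the colour is $\exp(-\Omega(y^2))$. There are $O(n^{r+y})$ choices of the colour, $A$ and $Y$, so a union bound finishes the proof.
\end{proof}

The remaining difficulty is that small sets see only part of each coefficient, and so might produce too many values. We overcome this by splitting each coefficient into two digits in a common base.

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Let $t=r-10$. The case $t=1$ is trivial, so suppose that $t\ge2$. Let $n$ be greatest with $\binom nt\le k-1$; then $n=(1+o(1))(t!\,k)^{1/t}$. The remainder is less than $\binom n{t-1}$, so repeated division gives
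\[
k=1+\binom nt+\sum_{j=0}^{t-2}a_j\binom nj\quad\text{with }0\le a_j<n.
\]
Let $z=\lceil n^{0.49}\rceil$, and write $a_j=zb_j+b'_j$ with $0\le b_j,b'_j\le n^{0.51}$. Put $s_j=r-4-j$, and note that $s_j\ge8$.

Use Lemma~\ref{l:counter} to choose a colouring of $[n]^{(2)}$ with $z$ colours and, for each $j$, colourings of $[n]^{(s_j)}$ with $b_j$ and with $b'_j$ colours. Let $g(X)$, $h_j(X)$ and $h'_j(X)$ be the numbers of colours that $X$ sees in these colourings. If a digit is zero, we omit its colouring and take the count to be zero.

We introduce three kinds of colours.
\begin{enumerate}
\item There is a colour for each $T\in[n]^{(t)}$, with witness $T$.
\item There is a colour for each $j\le t-2$ and each $(T,i,i')\in[n]^{(j)}\times[z]\times[b_j]$. Its witnesses are the unions $T\cup P\cup S$, where $P$ is a pair of colour $i$ and $S$ has colour $i'$ in the colouring for $b_j$.
\item There is a colour for each $j\le t-2$ and each $(T,i')\in[n]^{(j)}\times[b'_j]$. Its witnesses are the unions $T\cup S$, where $S$ has colour $i'$ in the colouring for $b'_j$.
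\end{enumerate}
These unions need not be disjoint. Each witness has size at most $r-2$ and serves $O(1)$ colours. By Lemma~\ref{l:witness}, there is a pattern in which every set $X$ of size $x\ge\log^2n$ satisfies
\begin{equation}\label{e:count}
\gamma(X)=1+\binom xt+\sum_{j=0}^{t-2}\binom xj\bigl(g(X)h_j(X)+h'_j(X)\bigr).
\end{equation}
Let $K=n^{0.52}$. We have $g(X)=z$ if $x\ge n^{0.495}$, while $h_j(X)=b_j$ and $h'_j(X)=b'_j$ if $x^{s_j-1}\ge K$. In particular, $\gamma([n])=k$. The sets with $x<\log^2n$ give $O(\log^{2r}n)$ values, and we split the other sets into three cases.

\textbf{Case 1: $x\ge n^{0.495}$.} Here $\gamma(X)$ is determined by $x$, so there are at most $n$ values.

\textbf{Case 2: $K^{1/7}\le x<n^{0.495}$.} Here $\gamma(X)$ is determined by $x$ and $g(X)$, so there are $O(n^{0.985})$ values.

\textbf{Case 3: $\log^2n\le x<K^{1/7}$.} Let $i\le t-2$ be least with $x^{s_i-1}<K$; it exists since $s_{t-2}=8$. The terms of~\eqref{e:count} with $j<i$ are determined by $x$ and $g(X)$, and $g(X)\le x^2$. For $j\ge i$, the ratio $t!\binom xj/\binom xi$ is an integer of size $O(x^{j-i})$, and $g(X)h_j(X)+h'_j(X)\le2x^{s_j+2}$. As $s_j+j=s_i+i$, the sum of the terms with $j\ge i$ is $\binom xi/t!$ times a nonnegative integer of size $O(x^{s_i+2})=O(x^3K)$. So each $x$ gives $O(x^5K)$ values, and the total in this case is $O(K^{13/7})=O(n^{0.97})$.

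Altogether, the pattern has at most $n+o(n)$ values, as required.
\end{proof}

\section{Conclusion}\label{s:conc}
We have shown that $10^{-6}\le r-1/\sigma_r\le10$ for all $r\ge11$. Neither constant has been optimised, but our arguments do not seem capable of making them meet.

\begin{problem}
Does $r-1/\sigma_r$ converge as $r\to\infty$? If so, what is the limit?
\end{problem}

Theorem~\ref{t:upper} says nothing about small $r$, although Lemma~\ref{l:counter} remains useful there. Write $k=1+\binom n2+a$ with $0\le a<n$. Give the pairs in $[n]$ distinct colours, colour the triples with $a$ further colours using the lemma, and give all the remaining sets one last colour. Then $\gamma(X)$ is determined by $|X|$ unless $|X|^2<n\log^2n$, so $\psi_r(k)=O(\sqrt k\log^2k)$ for every $r\ge3$. We expect this exponent to be correct for triples.

\begin{conjecture}
For almost all $k$, we have $\psi_3(k)=k^{1/2+o(1)}$.
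\end{conjecture}

\end{document}
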